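\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remarks}[thm]{Remarks}
\def\proof{\noindent{\bf Proof. }}
\def\fin{\hfill$\square$\medskip}
\def\Z{{\mathscr{Z}}}
\def\rz{\mathbb{R}}
\def\nz{\mathbb{N}}
\def\la{\langle}
\def\ra{\rangle}
\def\Tr{{\rm Tr}}
\def\eps{\varepsilon}

\begin{document}
\title{On the mean field rate of convergence for correlated states:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ bosons with a bounded pair interaction in the mean field scaling. The main theorem of Ammari, Falconi and Pawilowski (arXiv:1411.6284) asserts that an initial error $O(C^p/\alpha(n))$ on the $p$-particle density matrices, for some $C>2$, keeps this form on every bounded time interval. We show that this statement is false as written, already for $p=1$. It becomes true when the initial bound is assumed for every $C>1$, a condition met by all the examples of that article. Under the original assumption we obtain the rate $\alpha(n)^{-\theta}$, with $\theta$ decreasing exponentially in time, and a loss of this type cannot be avoided. Both results come from one estimate, proved in about two pages without second quantization, series expansion or iteration in time.
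\end{abstract}

\tableofcontents

\section{Introduction}

A large system of weakly interacting bosons is approximately governed by the Hartree equation. For factorized initial states the error on the reduced density matrices is of order $1/n$ at any fixed time \cite{CLS,ErSc}. Ammari, Falconi and Pawilowski \cite{AFP} proposed that factorization plays no role here, and that only the initial speed of convergence of the reduced density matrices matters. This note answers two questions about their theorem:
\begin{itemize}
\item Can the propagation of the rate be proved by an elementary argument?
\item How fast may the initial error grow with the number of particles observed?
\end{itemize}
The answer to the first question is yes. The answer to the second is that any subexponential growth is admissible, while the exponential growth allowed in \cite{AFP} is not. Thus we do not prove the theorem as it is stated there. We disprove it, and give a short proof of a corrected statement.

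\bigskip
Let $\Z$ be a separable Hilbert space and $h_0$ a self-adjoint operator on $\Z$. Let $V$ be a bounded self-adjoint operator on $\Z\otimes\Z$ which commutes with the exchange of the two factors. A density matrix $\varrho_n$ on the symmetric tensor power $\vee^n\Z$ evolves according to
\[
\varrho_n(t)=e^{-it\mathbf H_n}\varrho_n\,e^{it\mathbf H_n},\qquad
\mathbf H_n=\sum_{i=1}^n h_{0,i}+\frac1n\sum_{1\le i<j\le n}V_{ij}\,.
\]
This is the framework, and the sign convention, of \cite[Section 2]{AFP}. The \emph{Schr\"odinger case} is $\Z=L^2(\rz^d)$, $h_0=-\Delta$ and $V_{ij}=V(x_i-x_j)$, with $V$ a real, bounded and even function. We write $\varrho_n^{(p)}$ for the partial trace of $\varrho_n$ over the last $n-p$ particles, $\|\cdot\|_1$ for the trace norm, and $P_z=|z\ra\la z|$. The Hartree equation is
\begin{equation}\label{hartree}
i\partial_tz_t=h_0z_t+V^{z_t}z_t\,,\qquad\text{where }\ \la f,V^zg\ra=\la f\otimes z,V\,g\otimes z\ra\,.
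\end{equation}
In the Schr\"odinger case $V^z=V*|z|^2$. The nonlinearity is Lipschitz on bounded sets and the norm is conserved, so the mild solutions of \eqref{hartree} define a global continuous flow $\Phi_t$ on $\Z$.

Fix positive numbers $\alpha(n)\to\infty$ with $\alpha(n)/n$ bounded. Let $\varrho_n$ and $\varrho_\infty^{(p)}$ be density matrices on $\vee^n\Z$ and $\vee^p\Z$, for $n,p\in\nz^*$. Given $C>1$, we say that $(\mathrm A_C)$ holds if there are $C_0>0$ and $\gamma\ge1$ such that
\begin{equation}\tag{$\mathrm A_C$}
\big\|\varrho_n^{(p)}-\varrho_\infty^{(p)}\big\|_1\le C_0\frac{C^p}{\alpha(n)}\qquad\text{whenever } n\ge\gamma p\,.
\end{equation}
Letting $n\to\infty$ gives $\Tr_{p+1}\varrho_\infty^{(p+1)}=\varrho_\infty^{(p)}$. Hence the quantum de Finetti theorem of St{\o}rmer and Hudson--Moody applies (\cite{HuMo,Stor}, see also \cite[Theorem 2.1]{LNR}). We need it only to name the measure which appears in the statements.

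\begin{prop}\label{definetti}
If density matrices $\varrho_\infty^{(p)}$ on $\vee^p\Z$ satisfy $\Tr_{p+1}\varrho_\infty^{(p+1)}=\varrho_\infty^{(p)}$ for all $p\in\nz^*$, then there is a unique $U(1)$-invariant Borel probability measure $\mu_0$ on the unit sphere of $\Z$ such that $\varrho_\infty^{(p)}=\int P_z^{\otimes p}\,d\mu_0(z)$ for all $p$.
\end{prop}

The limit states and the errors at time $t$ are
\begin{equation}\label{errors}
\varrho_\infty^{(p)}(t)=\int P_{\Phi_t(z)}^{\otimes p}\,d\mu_0(z)\,,\qquad
E_p(t)=\big\|\varrho_n^{(p)}(t)-\varrho_\infty^{(p)}(t)\big\|_1\le2\,.
\end{equation}
The dependence of $E_p$ on $n$ is left implicit. Theorem 1.2 of \cite{AFP} claims that, for $C>2$ and any $T>0$, the assumption $(\mathrm A_C)$ yields a constant $C_T$ such that
\begin{equation}\tag{$\mathrm B_{C,T}$}
E_p(t)\le C_T\frac{C^p}{\alpha(n)}\qquad\text{whenever } |t|\le T\text{ and } n\ge\gamma p\,.
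\end{equation}
Our main theorem replaces this claim, and the second theorem refutes it.

\begin{thm}\label{main}
Let $C>1$, $T>0$ and $\theta=e^{-9C\|V\|T}$. For any density matrix $\varrho_n$ on $\vee^n\Z$ and any Borel probability measure $\mu_0$ on the unit sphere of $\Z$, the errors \eqref{errors} satisfy
\begin{equation}\label{main-est}
E_p(t)\le\frac{11\,C^p}{\theta}\left(\max_{1\le q\le n}\frac{E_q(0)}{C^{\theta q}}+\frac1{n\,\theta\log C}\right),\qquad |t|\le T,\quad 1\le p\le n\,.
\end{equation}
For sequences of states this has the following consequences, valid for all $p\le n$.
\begin{itemize}
\item[(i)] $(\mathrm A_{C^\theta})$ implies $(\mathrm B_{C,T})$. In particular, if $(\mathrm A_C)$ holds for every $C>1$, then $(\mathrm B_{C,T})$ holds for every $C>1$ and every $T>0$.
\item[(ii)] $(\mathrm A_C)$ implies $E_p(t)\le C_T\,C^p/\alpha(n)^\theta$ for $|t|\le T$, with $C_T$ independent of $n,p,t$.
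\end{itemize}
\end{thm}

\begin{thm}\label{counter}
In the Schr\"odinger case, in any dimension, there is a potential with $\|V\|_\infty=4$ which has the following property. For every $C>1$ there are states satisfying $(\mathrm A_C)$ with $\alpha(n)=n$, $C_0=2$, $\gamma=1$, and such that
\[
\liminf_{n\to\infty}\ n^{\beta(t)}(\log n)^2\,E_1(t)>0\,,\qquad\beta(t)=\frac{\log\coth(t/2)}{\log C}\,,
\]
at every time $t>0$ for which $\beta(t)<1$. In particular, if $C>2$ then $nE_1(\log3)\to\infty$.
\end{thm}

\begin{remarks}\ \rm
\begin{itemize}
\item[1)] Every example in \cite[Section 5]{AFP} has $E_p(0)=O(p^2/\alpha(n))$, see Subsection \ref{sub.ex}. By (i), the conclusion stated there is correct for all of them, at all times.
\item[2)] Under the original assumption $(\mathrm A_C)$, the full rate survives for a short time with any larger base $C'>C$. Indeed, (i) gives $(\mathrm B_{C',T})$ as long as $e^{9C'\|V\|T}\le\log C'/\log C$.
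\item[3)] Theorem \ref{counter} concerns $p=1$, so enlarging the base in the conclusion cannot restore the rate at all times. No single value of $C>1$ in the assumption is enough either. Moreover $\beta(t)\sim2e^{-t}/\log C$ as $t\to\infty$, so $\theta$ has to decay exponentially with $T$ in both (i) and (ii). We do not claim that the constant $9C\|V\|$ is optimal.
\item[4)] The gap in \cite{AFP} (we refer throughout to the arXiv text) is in Subsection 4.2. The expansion used there has coefficients bounded by $\binom{p+k-1}{k}(4|t|\,\|\tilde Q\|)^k\le2^{p-1}(8|t|\,\|\tilde Q\|)^k$, where $\tilde Q$ is $V/2$ restricted to $\vee^2\Z$. The factor $2^{p-1}$ is omitted in the estimate of the remainder $\mathfrak R(t)$. With this factor, each time step doubles $C$. The length of a step is proportional to $1/C$, so the iteration covers only a bounded interval.
\end{itemize}
\end{remarks}

The argument of \cite{AFP} combines Wick calculus, the Schwinger--Dyson expansion of \cite{FGS} and Wigner measures. We return to the BBGKY hierarchy, used for bounded potentials by Spohn \cite{Spo}. Its usual drawback is that the term coupling the levels $p$ and $p+1$ has a norm of order $p$. For factorized data, iterating it gives $C^p/n$ for short times and an exponentially decaying power of $1/n$ afterwards (see the introduction of \cite{RoSc}), so the form of (ii) is familiar. The rate $1/n$ at all times has been obtained by other tools: commutator bounds of Lieb--Robinson type \cite{ErSc}, coherent states \cite{CLS}, or the equations for correlation errors of Paul, Pulvirenti and Simonella \cite{PPS}, which give $p^2/n$. Pickl's counting method \cite{Pi} and its version for mixed states \cite{LiWa} are short, and give $(p/n)^{1/2}$ in trace norm. These results compare the state with a single tensor power.

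Our observation is that $\varrho_n^{(p)}(t)$ should be compared with the dynamics of $\mathbf H_p$, \emph{whose coupling constant is $1/p$ and not $1/n$}. This dynamics preserves the trace norm. By Bose symmetry, what remains of the coupling term is bounded uniformly in $p$ by the level $2p$. We have not seen this step in the literature. The other ingredients are borrowed. Lemma \ref{lem.square} is a variance computation in the manner of Hoeffding \cite{Hoe}. Time-dependent exponential weights come from the Cauchy--Kovalevskaya approach to hierarchies (see \cite{GST}). Lacker \cite{Lac} obtained sharp rates for classical diffusions from a closed system of inequalities between marginals.

Section \ref{sec.hier} rewrites the hierarchy, and Section \ref{sec.rate} proves Theorem \ref{main}. Section \ref{sec.ex} treats the examples and proves Theorem \ref{counter}. It also shows that no regularity or decay assumption on a non-constant potential would save the original statement.

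\section{Mean field hierarchy}\label{sec.hier}

Operators on $\vee^q\Z$ are extended by zero to $\Z^{\otimes q}$. For a trace class operator $D$ on $\vee^q\Z$ and $1\le p<q$, set
\[
R_p(D)=\sum_{i=1}^p\Tr_{p+1}\big[V_{i,p+1},D^{(p+1)}\big]-\frac1p\sum_{1\le i<j\le p}\big[V_{ij},D^{(p)}\big]\,.
\]
This operator depends linearly on $D$, and only through the partial trace $D^{(p+1)}$.

\begin{lem}\label{lem.hier}
For $1\le p\le n$,
\begin{align}
i\partial_t\varrho_n^{(p)}(t)&=\big[\mathbf H_p,\varrho_n^{(p)}(t)\big]+\Big(1-\frac pn\Big)R_p\big(\varrho_n(t)\big)\,,\label{hier-n}\\
i\partial_t\varrho_\infty^{(p)}(t)&=\big[\mathbf H_p,\varrho_\infty^{(p)}(t)\big]+R_p\big(\varrho_\infty^{(p+1)}(t)\big)\,.\label{hier-inf}
\end{align}
The last term of \eqref{hier-n} is absent for $p=n$. Both equations are meant in the integral (Duhamel) sense.
\end{lem}

\proof
After conjugation by the free evolution, $h_0$ disappears and $V$ becomes a bounded, strongly continuous function of time. The derivatives below then exist in trace norm, so no question of domain arises.

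Take the partial trace of $i\partial_t\varrho_n=[\mathbf H_n,\varrho_n]$. The pairs with $p<i<j$ contribute zero, and symmetry gives the BBGKY equation
\[
i\partial_t\varrho_n^{(p)}=\sum_{i\le p}[h_{0,i},\varrho_n^{(p)}]+\frac1n\sum_{i<j\le p}[V_{ij},\varrho_n^{(p)}]+\Big(1-\frac pn\Big)\sum_{i\le p}\Tr_{p+1}[V_{i,p+1},\varrho_n^{(p+1)}]\,.
\]
This is \eqref{hier-n}, because $\frac1n+(1-\frac pn)\frac1p=\frac1p$. Next, \eqref{hartree} gives $i\partial_tP_{z_t}=[h_0,P_{z_t}]+\Tr_2[V,P_{z_t}^{\otimes2}]$. By the Leibniz rule, the tensor powers of $P_{z_t}$ solve the BBGKY equation with $1/n$ replaced by $0$. Integration against $\mu_0$ yields \eqref{hier-inf}.
\fin

\section{Rate of convergence}\label{sec.rate}

\subsection{Preliminary estimates}

\begin{lem}\label{lem.square}
Let $c_1,\dots,c_q$ be real numbers with sum zero, and let $K=\sum_{i<j}c_ic_jV_{ij}$. Then for every unit vector $\Psi\in\vee^q\Z$,
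\[
\|K\Psi\|\le\frac32\,\|V\|\sum_ic_i^2\,.
\]
\end{lem}

\proof
We may assume $\sum c_i^2=1$, so that $s=\sum c_i^4\in[0,1]$. For a two-element set $I=\{i,j\}$ write $c_I=c_ic_j$ and $V_I=V_{ij}$. Then
\[
\|K\Psi\|^2=\sum_{I,J}c_Ic_J\,\la V_I\Psi,V_J\Psi\ra\,.
\]
Since $\Psi$ is symmetric, the scalar product depends only on $|I\cap J|$. Therefore $\|K\Psi\|^2\le(|a_0|+|a_1|+|a_2|)\|V\|^2$, where $a_k=\sum_{|I\cap J|=k}c_Ic_J$. From $\sum c_i=0$ we get
\[
a_2=\frac{1-s}2\,,\qquad
a_1=\sum_ic_i^2\Big[\Big(\sum_{j\ne i}c_j\Big)^2-\sum_{j\ne i}c_j^2\Big]=2s-1\,,
\]
and $a_0+a_1+a_2=(\sum_Ic_I)^2=\frac14$. Hence $a_0=\frac34(1-2s)$, and $|a_0|+|a_1|+|a_2|\le\frac34+1+\frac12=\frac94$.
\fin

\begin{lem}\label{lem.key}
For $1\le p<q$ and every self-adjoint trace class operator $D$ on $\vee^q\Z$,
\[
\|R_p(D)\|_1\le3\|V\|\,\frac q{q-p}\,\|D\|_1\,.
\]
\end{lem}

\proof
In Lemma \ref{lem.square} take $c_i=1/p$ for $i\le p$ and $c_i=-1/(q-p)$ for $i>p$. Trace out the last $q-p$ particles in $[K,D]$. The pairs with $p<i<j$ contribute zero. For each $i\le p$, the $q-p$ pairs with $j>p$ contribute equally. This gives
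\[
R_p(D)=-p\;\Tr_{p+1,\dots,q}[K,D]\,.
\]
Write $D=\sum_k\lambda_k|\Psi_k\ra\la\Psi_k|$ with orthonormal $\Psi_k\in\vee^q\Z$. Partial traces do not increase the trace norm, so
\[
\|R_p(D)\|_1\le2p\sum_k|\lambda_k|\,\|K\Psi_k\|\le3\|V\|\,p\Big(\frac1p+\frac1{q-p}\Big)\|D\|_1\,,
\]
which is the stated bound.
\fin

From now on we put $E_q=E_n$ for $q>n$. We also take $t\ge0$, since negative times follow by changing the signs of $h_0$ and $V$.

\begin{prop}\label{prop.ineq}
For any $\varrho_n$ and $\mu_0$, any $1\le p\le n$ and any $t\ge0$,
\begin{equation}\label{closed}
E_p(t)\le E_p(0)+3\|V\|\int_0^t\Big[\frac pn+\inf_{m\in\nz^*}\Big(1+\frac pm\Big)E_{p+m}(s)\Big]ds\,.
\end{equation}
\end{prop}

\proof
Let $D=\varrho_n(t)-\varrho_\infty^{(n)}(t)$, so that $E_q=\|D^{(q)}\|_1$ for $q\le n$. By Lemma \ref{lem.hier},
\[
i\partial_tD^{(p)}=[\mathbf H_p,D^{(p)}]+\Big(1-\frac pn\Big)R_p(D)-\frac pn\,R_p\big(\varrho_\infty^{(p+1)}(t)\big)\,.
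\]
Lemma \ref{lem.key}, applied to $\varrho_\infty^{(q)}(t)$ with $q\to\infty$, bounds the last term by $3\|V\|p/n$. If $p<n$, apply the same lemma to $D^{(q)}$ with $q=\min(p+m,n)$. The factor $(1-\frac pn)\frac q{q-p}$ is at most $1+\frac pm$ when $q=p+m$, and equals $1$ when $q=n$. So the middle term is bounded by $3\|V\|(1+\frac pm)E_{p+m}$ for every $m$. Conjugation by $e^{-it\mathbf H_p}$ preserves the trace norm, and Duhamel's formula gives \eqref{closed}.
\fin

\subsection{Proof of the main theorem}

Put $\kappa=9C\|V\|$ and, for $0\le t\le T$,
\[
\eps(t)=e^{\kappa(t-T)}\log C\,,\qquad u_p(t)=e^{\kappa t+\eps(t)p}\,.
\]
Then $\theta\log C\le\eps\le\log C$ and $u_p'=\kappa(1+\eps p)u_p$. The function $u_p$ increases from $C^{\theta p}$ to $C^p/\theta$. Let $M$ be the supremum of $E_p(t)/u_p(t)$ over $p\in\nz^*$ and $0\le t\le T$. It is at most $2$, and only the indices $p\le n$ matter.

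At each time choose $m=\lceil1/\eps\rceil$ in \eqref{closed}. Then $1/m\le\eps$ and $e^{\eps m}\le e^{1+\eps}\le eC$, so
\[
3\|V\|\Big(1+\frac pm\Big)E_{p+m}\le3\|V\|(1+\eps p)\,eC\,Mu_p=\frac e3\,M\,u_p'\,.
\]
Also $3\|V\|p\le\kappa p\le u_p'/(\theta\log C)$. Insert these two bounds in \eqref{closed}, integrate, and divide by $u_p(t)$. We obtain
\[
M\le\max_{1\le q\le n}\frac{E_q(0)}{C^{\theta q}}+\frac1{n\,\theta\log C}+\frac e3\,M\,.
\]
Since $(1-e/3)^{-1}<11$ and $E_p(t)\le MC^p/\theta$, this proves \eqref{main-est}.

It remains to bound the maximum in \eqref{main-est}. The indices $q>n/\gamma$ contribute at most $2C^{-\theta n/\gamma}=O(1/n)$, and $1/n=O(1/\alpha(n))$. Under $(\mathrm A_{C^\theta})$ the other indices contribute at most $C_0/\alpha(n)$, which proves (i). Under $(\mathrm A_C)$ they satisfy
\[
E_q(0)\le\min\Big(2,\frac{C_0C^q}{\alpha(n)}\Big)\le2\Big(\frac{C_0}{\alpha(n)}\Big)^{\theta}C^{\theta q}\,,
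\]
which proves (ii).
\fin

\section{Examples and counterexamples}\label{sec.ex}

\subsection{Product states and their mixtures}

When the initial error is linear in $p$, the choice $m=p$ in \eqref{closed} gives a better bound.

\begin{cor}\label{cor.lin}
For any $\varrho_n$ and $\mu_0$, any $1\le p\le n$ and any $t\in\rz$,
\[
E_p(t)\le p\,e^{12\|V\||t|}\Big(\max_{1\le q\le n}\frac{E_q(0)}q+\frac1{4n}\Big)\,.
\]
In particular, if $\varrho_n=\int P_z^{\otimes n}d\nu(z)$ for a probability measure $\nu$ on the unit sphere, then
\begin{equation}\label{mixture}
\Big\|\varrho_n^{(p)}(t)-\int P_{\Phi_t(z)}^{\otimes p}\,d\nu(z)\Big\|_1\le\frac p{4n}\,e^{12\|V\||t|}\,.
\end{equation}
\end{cor}

\proof
By \eqref{closed} with $m=p$, the function $y(t)=\frac1{4n}+\max_{p\le n}E_p(t)/p$ satisfies $y(t)\le y(0)+12\|V\|\int_0^ty(s)\,ds$. Gronwall's lemma gives the first bound. For the second, take $\mu_0=\nu$, so that all the $E_q(0)$ vanish.
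\fin

\subsection{W, GHZ and twin states}\label{sub.ex}

We go through the remaining examples of \cite{AFP}. Let $\varphi,\psi$ be orthonormal. Let $\Psi_{n,j}$ be the normalized sum of all tensor products with $j$ factors $\psi$ and $n-j$ factors $\varphi$. Separating the first $p$ factors gives
\[
\Psi_{n,j}=\sum_k\sqrt{\pi_k}\;\Psi_{p,k}\otimes\Psi_{n-p,j-k}\,,\qquad\pi_k=\binom pk\binom{n-p}{j-k}\Big/\binom nj\,.
\]
So the $p$-particle density matrix of $\Psi_{n,j}$ is $\sum_k\pi_k|\Psi_{p,k}\ra\la\Psi_{p,k}|$. Here $(\pi_k)$ is the law of the number of marked balls in $p$ draws without replacement from $n$ balls, of which $j$ are marked.

For the W state ($j=1$) the limit is $P_\varphi^{\otimes p}$, and $E_p(0)=2p/n$. For the twin state ($n$ even, $j=n/2$) the limit has binomial weights, which correspond to draws with replacement. Such draws repeat a ball with probability at most $p(p-1)/(2n)$, hence $E_p(0)\le p(p-1)/n$. The GHZ state $(\varphi^{\otimes n}+\psi^{\otimes n})/\sqrt2$ has $E_p(0)=0$ for $p<n$, hence $E_p(0)\le2p/n$ for all $p\le n$. Finally, the mixture $(1-\frac1{\alpha(n)})P_\varphi^{\otimes n}+\frac1{\alpha(n)}P_\psi^{\otimes n}$ has $E_p(0)=2/\alpha(n)$. In each case $(\mathrm A_C)$ holds for every $C>1$.

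\subsection{States which lose their rate}

We shall perturb a measure on a circle of initial data by a Fourier mode of order $\ell\simeq\log n/\log C$. At time zero, the density matrices of order $p<\ell$ do not see the perturbation. The Hartree flow then transfers it to the first density matrix, with an amplitude much larger than $C^{-\ell}$.

The model for the flow on the circle is the real system
\begin{equation}\label{ode}
\dot a=ab^2,\qquad\dot b=-a^2b,\qquad(a,b)|_{t=0}=(\cos\phi,\sin\phi)\,.
\end{equation}
It preserves $a^2+b^2=1$, and $w=(a+ib)^2$ satisfies $\dot w=-2iab\,w=(1-w^2)/2$. With $r=\tanh(t/2)$, the solution is
\begin{equation}\label{mobius}
w_t(\phi)=\frac{e^{2i\phi}+r}{1+re^{2i\phi}}=r+(1-r^2)\sum_{\ell\ge1}(-r)^{\ell-1}e^{2i\ell\phi}\,.
\end{equation}
For $\Z=\mathbb C^2$, $h_0=0$ and $V=i|e_1^{\otimes2}\ra\la e_2^{\otimes2}|-i|e_2^{\otimes2}\ra\la e_1^{\otimes2}|$, the system \eqref{ode} is exactly the Hartree equation for real data. The next lemma is needed only to reproduce it in the Schr\"odinger case. It is a standard resonant approximation. A similar two-mode orbit is used for the cubic Schr\"odinger equation in \cite{CKSTT}.

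Write $x_1$ for the first coordinate of $x\in\rz^d$, and define
\begin{equation}\label{potential}
V(x)=\begin{cases}-4\sin(2N|x_1|)&\text{if }2\,N!\le|x_1|\le4\,N!\text{ for some integer }N\ge4,\\[2pt]
0&\text{otherwise.}\end{cases}
\end{equation}
These regions are disjoint, and $V$ is real and even with $\|V\|_\infty=4$.

\begin{lem}\label{lem.circle}
Let $V$ be given by \eqref{potential}. For every $\ell\in\nz^*$ there are orthonormal $e_1,e_2\in L^2(\rz^d)$ and an operator $A_\ell$ of norm $2$ such that $z_\ell(\phi)=\cos\phi\,e_1+\sin\phi\,e_2$ satisfies
\[
\big|\Tr\big(A_\ell\,P_{\Phi_t(z_\ell(\phi))}\big)-w_t(\phi)\big|\le e^{-\ell^2}\qquad\text{for all }\phi\in\rz\text{ and }0\le t\le\ell\,.
\]
\end{lem}

\proof
Choose a real $\chi\in C_c^\infty(\rz^d)$, even in $x_1$, supported in $\{1<|x_1|<2\}$, with $\|\chi\|_{L^2}=1$. Put
\[
\chi_N(x)=(N!)^{-d/2}\chi(x/N!)\,,\qquad f_k(x)=\chi_N(x)\,e^{ikN|x_1|}\,.
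\]
Below, $o(1)$ refers to $N\to\infty$ and is uniform in $\phi$ and in $t\in[0,\ell]$. For each fixed integer $k\ne0$, differentiation and the Riemann--Lebesgue lemma give
\begin{equation}\label{waves}
\|(-\Delta-k^2N^2)f_k\|_{L^2}=O(N/N!)\,,\qquad\int_{\pm y_1>0}\chi_N(y)^2e^{ikN|y_1|}\,dy=o(1)\,.
\end{equation}
In particular $\la f_{-1},f_1\ra=o(1)$, so there are orthonormal vectors $e_1=f_1$ and $e_2=f_{-1}+o(1)$.

Let $(a,b)$ solve \eqref{ode} and put $u=af_1+bf_{-1}$. Then $|u(y)|^2=\chi_N(y)^2\big(1+2ab\cos(2N|y_1|)\big)$. We compute $(V*|u|^2)(x)$ for $x$ in the support of $\chi_N$. Let $y$ also lie in this support.
\begin{itemize}
\item If $x_1y_1>0$, then $|x_1-y_1|<N!$, so $V(x-y)$ vanishes unless $|x_1-y_1|\le4(N-1)!$. The integral of $\chi_N^2$ over this slab is $O(1/N)$.
\item If $x_1y_1<0$, then $|x_1-y_1|=|x_1|+|y_1|$ lies in $[2\,N!,4\,N!]$, so $V(x-y)=-4\sin(2N|x_1|+2N|y_1|)$. The integral of $\chi_N^2$ over this half-space is $1/2$.
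\end{itemize}
Using $2\sin(X+Y)\cos Y=\sin X+\sin(X+2Y)$ and \eqref{waves}, we find
\[
(V*|u|^2)(x)=-2ab\sin(2N|x_1|)+o(1)=iab\big(e^{2iN|x_1|}-e^{-2iN|x_1|}\big)+o(1)\,,
\]
uniformly on the support of $\chi_N$. Multiplying by $u$ and using \eqref{ode} gives, in $L^2$,
\[
(V*|u|^2)u=i\partial_tu+g+o(1)\,,\qquad g=iab\,(af_3-bf_{-3})\,.
\]
Both $g$ and $\partial_tg$ are bounded in $L^2$. By \eqref{waves}, $(-\Delta-N^2)u=o(1)$ and $(-\Delta-N^2)g=8N^2g+o(1)$. Recall that the nonlinearity is Lipschitz on bounded sets of $L^2$. It follows that
\[
v=e^{-iN^2t}\Big(u-\frac g{8N^2}\Big)\quad\text{satisfies}\quad i\partial_tv=-\Delta v+(V*|v|^2)v+o(1)\,.
\]
Duhamel's formula and Gronwall's lemma now give, in $L^2$,
\[
\Phi_t(\cos\phi\,e_1+\sin\phi\,e_2)=v+o(1)=e^{-iN^2t}(ae_1+be_2)+o(1)\,.
\]
Let $A_\ell$ have the matrix $\left(\begin{smallmatrix}1&i\\i&-1\end{smallmatrix}\right)$ on the span of $e_1,e_2$, and vanish on its orthogonal complement. Then $\|A_\ell\|=2$ and $\Tr(A_\ell P_{ae_1+be_2})=(a+ib)^2=w_t(\phi)$. It remains to take $N$ large enough, depending on $\ell$.
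\fin

\noindent{\bf Proof of Theorem \ref{counter}.}
With the circles $z_\ell$ of Lemma \ref{lem.circle}, define probability measures on the unit sphere by
\[
\mu_0=\sum_{k\ge1}\frac1{k(k+1)}\int_0^{2\pi}\delta_{z_k(\phi)}\frac{d\phi}{2\pi}\,,\qquad
\nu_\ell=\mu_0+\frac1{\ell(\ell+1)}\int_0^{2\pi}\delta_{z_\ell(\phi)}\cos(2\ell\phi)\frac{d\phi}{2\pi}\,.
\]
Let $\ell=\ell(n)$ be the integer such that $C^{\ell-1}\le n<C^\ell$, and put
\[
\varrho_n=\int P_z^{\otimes n}\,d\nu_{\ell(n)}(z)\,,\qquad\varrho_\infty^{(p)}=\int P_z^{\otimes p}\,d\mu_0(z)\,.
\]
The measure of Proposition \ref{definetti} is the average of $\mu_0$ over $U(1)$. This averaging does not change $\varrho_\infty^{(p)}(t)$, because $\Phi_t$ commutes with multiplication by a phase.

The function $\phi\mapsto P_{z_\ell(\phi)}^{\otimes p}$ is a trigonometric polynomial of degree at most $2p$. Hence $E_p(0)=0$ for $p<\ell$. For $p\ge\ell$ we have $E_p(0)\le2\le2C^p/n$. So $(\mathrm A_C)$ holds with the stated constants.

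Now fix $t>0$ with $\beta(t)<1$, and take $n$ so large that $\ell\ge t$. Test $\varrho_n^{(1)}(t)-\varrho_\infty^{(1)}(t)$ against $A_\ell$. Using first \eqref{mixture} with $\nu=\nu_\ell$, then Lemma \ref{lem.circle} and \eqref{mobius}, we get
\begin{align*}
2E_1(t)&\ge\frac1{\ell(\ell+1)}\left|\int_0^{2\pi}\Tr\big(A_\ell\,P_{\Phi_t(z_\ell(\phi))}\big)\cos(2\ell\phi)\,\frac{d\phi}{2\pi}\right|-\frac{e^{48t}}{2n}\\
&\ge\frac1{\ell(\ell+1)}\Big(\frac{1-r^2}2\,r^{\ell-1}-e^{-\ell^2}\Big)-\frac{e^{48t}}{2n}\,.
\end{align*}
Since $r=C^{-\beta(t)}$, we have $r^{\ell-1}\ge n^{-\beta(t)}$. Moreover $\ell\sim\log n/\log C$ and $\beta(t)<1$, so the two subtracted terms are $o\big(n^{-\beta(t)}(\log n)^{-2}\big)$. This proves the lower bound. For $t=\log3$ one has $r=1/2$, and $\beta(t)=\log2/\log C<1$ when $C>2$.
\fin

\subsection{Arbitrary potentials}

The potential \eqref{potential} was designed to make the loss explicit at $p=1$. If all values of $p$ are used, the original statement fails for every non-constant interaction. The proof does not use Lemma \ref{lem.circle}.

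\begin{prop}
In the Schr\"odinger case, assume that $V$ is not constant almost everywhere, and let $T>0$. For every large enough $C$ there are states which satisfy $(\mathrm A_C)$ but not $(\mathrm B_{C,T})$, with $\alpha(n)=n$ and $\gamma=1$.
\end{prop}

\proof
Let $e_1=\pi^{-d/4}e^{-|x|^2/2}$. The Fourier transform of $e_1^2$ has no zeros, so the smooth function $V*e_1^2$ is not constant. Since it is bounded, some derivative $\partial_j(V*e_1^2)$ is not constant either. Put $e_2=\sqrt2\,x_je_1$. Then $W=V*(e_1e_2)=-\partial_j(V*e_1^2)/\sqrt2$ is not constant.

For $|w|=1$ let $z(w)=(e_1+we_2)/\sqrt2$ and $G_t(w)=P_{\Phi_t(z(w))}$. Let $g(t)$ be the coefficient of $w^2$ in the Fourier series of $G_t$. As $z(w)\in H^2(\rz^d)$, we may differentiate at $t=0$, and \eqref{hartree} gives $ig'(0)=\frac14\big[W,|e_2\ra\la e_1|\big]$. This operator maps $e_1$ to $\frac14(W-\la e_1,We_1\ra)e_2\ne0$. So we can fix $t\in(0,T]$ with $g(t)\ne0$. Let $C>\max(2,1/\|g(t)\|_1)$.

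Let $\mu_0$ be the image under $z$ of the uniform probability on the unit circle. Define two sequences $\varrho_n$ by averaging $P_{z(w)}^{\otimes n}$ with the densities $1+{\rm Re}\,w^{\ell(n)}$ and $1+{\rm Im}\,w^{\ell(n)}$, with $\ell(n)$ as in the previous proof. Both satisfy $(\mathrm A_C)$, for the same reason as there. Suppose that both satisfy $(\mathrm B_{C,T})$. Then the Fourier coefficients of $G_t^{\otimes p}$ of order $\pm\ell$ have trace norm at most $c\,C^{p-\ell}$, with $c$ independent of $p$ and $\ell$. This is trivial for $p\ge\ell$. For $p<\ell$ it follows from $(\mathrm B_{C,T})$ and \eqref{mixture} with $n=\lceil C^{\ell-1}\rceil$, for which $\ell(n)=\ell\le n$.

Hence $G_t$ extends holomorphically to $1/C<|w|<C$, and on this annulus
\[
\|G_t(w)\|_1^p=\|G_t(w)^{\otimes p}\|_1\le c\,C^p\sum_{k\in\mathbb Z}C^{-|k|}|w|^k\,.
\]
Taking $p$-th roots and letting $p\to\infty$ gives $\|G_t(w)\|_1\le C$. Cauchy's estimate on circles of radius close to $C$ yields $\|g(t)\|_1\le1/C$, contrary to the choice of $C$.
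\fin

\end{document}
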